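\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\hG}{\widehat{G}}

\begin{document}

\title[Similarity classes in Polish groups]{Non-meager similarity classes in Polish groups and in groups of measurable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a countable structure in which finite sets have finite algebraic closures. Kwiatkowska and Malicki proved that a tuple in $\Aut(M)$ generates a precompact group, generates a discrete group, or has a meager topological similarity class. We prove a generalization that assumes nothing about $M$. It implies that in every non-archimedean Polish group, the closed subgroup generated by a tuple with a non-meager similarity class has a complete left-invariant metric. This subgroup need not be locally compact. At the cost of one coordinate of the tuple, the result holds in all Polish groups. In particular, the original trichotomy holds in every Roelcke precompact Polish group with ample generics.

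We also show that, for every Polish group $G$, the groups $L_0(G)$ and $G^{\NN}$ have the same non-meager similarity classes. This removes the assumption of a dense conjugacy class from the trichotomy for $L_0(\Aut(M))$, and answers a question of Kwiatkowska and Malicki.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a Polish group and let $\bar f=(f_1,\ldots,f_n)$ be a tuple in $G$. We write $\gen{\bar f}$ for the subgroup it generates and $H(\bar f)$ for the closure of this subgroup. Two $n$-tuples $\bar f$ and $\bar g$, possibly in different groups, are \emph{(topologically) similar} if $f_i\mapsto g_i$ extends to an isomorphism of the topological groups $\gen{\bar f}$ and $\gen{\bar g}$. The equivalence classes of this relation in $G^n$ are the \emph{$n$-similarity classes} of $G$. We write $L_0(G)$ for the Polish group of measurable functions from $[0,1]$ to $G$, modulo null sets, with the topology of convergence in measure.

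Similarity classes were introduced by Rosendal \cite{R}. They are unions of diagonal conjugacy classes, so their meagerness is an obstruction to \emph{ample generics}, that is, to the existence of a comeager diagonal conjugacy class in every $G^n$ (see \cite{KR}). Slutsky \cite{Sl}, and later Kwiatkowska and Malicki \cite{KM2}, used this obstruction for ordered structures.

The closest predecessor of this paper is the work of Kwiatkowska and Malicki \cite{KM}. Suppose that $G=\Aut(M)$, where $M$ is countable and finite subsets of $M$ have finite algebraic closures. Their trichotomy \cite[Theorem 4.4]{KM} says that a tuple in $G$ with a non-meager similarity class generates a precompact or a discrete group. They obtain the same conclusion for $n$-tuples in $L_0(G)$ when $G$ also has a dense $n$-diagonal conjugacy class \cite[Theorem 4.17]{KM}. For an arbitrary Polish group $G$, they show that ample generics pass from $L_0(G)$ to $G$, which is the converse of a theorem of Ka\"{\i}chouh and Le Ma\^{\i}tre \cite{KL}. Our aim is to find out what happens to similarity classes when the assumptions on $G$ are dropped.

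In Section 3, we determine the non-meager similarity classes of $L_0(G)$ for every Polish group $G$. Such a class is always comeager, and it exists exactly when $G^{\NN}$ has one, in which case the two classes consist of similar tuples (Theorem \ref{th:transfer}). It follows that if $G$ is non-archimedean and its generic $n$-tuple generates a precompact group, then so does the generic $n$-tuple of $L_0(G)$ (Corollary \ref{co:prof}). This was proved for $n=1$ in \cite[Proposition 4.19]{KM} and left open there for $n\geq2$.

In Section 4, we prove a trichotomy for all countable structures (Theorem \ref{th:nonarch}). In it, precompactness is replaced by a condition that we call \emph{algebraicity}, which implies precompactness under the assumptions of \cite{KM}. As a consequence, if $G$ is any non-archimedean Polish group and the class of $\bar f$ is non-meager, then $H(\bar f)$ is \emph{CLI}, that is, it has a compatible complete left-invariant metric. If $G$ is locally Roelcke precompact, then $H(\bar f)$ is locally compact. Some change in the conclusion is unavoidable: the group $\ZZ^{\NN}\rtimes S_\infty$ has ample generics, and the closed group generated by its generic pair is not locally compact (Proposition \ref{pr:example}). For $L_0(\Aut(M))$ we obtain the trichotomy of \cite{KM} without the dense conjugacy class, together with an exact criterion for the existence of a non-meager class (Theorem \ref{th:L0}).

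The method also applies to arbitrary Polish groups, where it controls all proper subtuples of $\bar f$ (Theorem \ref{th:Polish}). Hence in every Polish group with ample generics, generic tuples generate CLI closed subgroups. If the group is also Roelcke precompact, these subgroups are all free and discrete or all profinite (Corollary \ref{co:ample}). We do not know whether passing to a subtuple is necessary.

\section{Preliminaries}

\subsection{Words and similarity}
Every Polish group $G$ is taken with a compatible left-invariant metric $d\leq1$. Put $|g|=d(g,e)$ and $B_r=\{g\colon |g|<r\}$. Any two such metrics are uniformly equivalent, and none of the properties defined below depends on the choice. The metric $d(g,h)+d(g^{-1},h^{-1})$ is complete. In particular, if $\bar f$ and $\bar g$ are similar, then $H(\bar f)$ and $H(\bar g)$ are isomorphic. A property holds for the \emph{generic} point of a Polish space if it holds on a comeager set.

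Let $F_n$ be the free group on $s_1,\ldots,s_n$. The elements $s_i^{\pm1}$ are called \emph{letters}. For $w\in F_n$, let $w(\bar f)$ be the image of $w$ under the homomorphism $s_i\mapsto f_i$, and put $|w|_{\bar f}=|w(\bar f)|$. We call $\bar f$ \emph{free discrete} if it freely generates a discrete group, that is, if $\inf_{w\neq1}|w|_{\bar f}>0$.

For an $n$-tuple $\bar h$ in some Polish group, and $\eps,\delta>0$, the sets
\begin{align*}
A_{\bar h}(\eps,\delta)&=\{\bar g\in G^n\colon \forall w\ (|w|_{\bar h}<\delta\Rightarrow|w|_{\bar g}\leq\eps)\},\\
A'_{\bar h}(\eps,\delta)&=\{\bar g\in G^n\colon \forall w\ (|w|_{\bar g}<\delta\Rightarrow|w|_{\bar h}\leq\eps)\}
\end{align*}
are closed. Write $\bar g\preceq\bar h$ if for every $\eps$ there is $\delta$ with $\bar g\in A_{\bar h}(\eps,\delta)$. This means that $h_i\mapsto g_i$ extends to a continuous homomorphism of $\gen{\bar h}$ onto $\gen{\bar g}$. Thus $\bar g$ and $\bar h$ are similar iff $\bar g\preceq\bar h\preceq\bar g$.

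We call $\bar f\in G^n$ \emph{equicontinuous} if for every $\eps>0$ there are $\delta>0$ and a neighborhood $O$ of $\bar f$ such that
\begin{equation}\label{eq:equi}
|w|_{\bar g}\leq\eps\quad\text{whenever }\bar g\in O\text{ and }|w|_{\bar f}<\delta .
\end{equation}
Subtuples of an equicontinuous tuple are equicontinuous.

\begin{lemma}\label{le:equi}
The members of a similarity class $C\subseteq G^n$ that are not equicontinuous form a meager subset of $G^n$.
\end{lemma}

\begin{proof}
Fix $\bar h\in C$. The union of the boundaries of the sets $A_{\bar h}(\eps,\delta)$, for rational $\eps,\delta$, is meager. Let $\bar f\in C$ lie outside this union. For every rational $\eps$, the tuple $\bar f$ belongs to $A_{\bar h}(\eps,\delta)$ for some rational $\delta$, and so to its interior $O$. As $\bar h\preceq\bar f$, there is $\delta'$ such that $|w|_{\bar f}<\delta'$ implies $|w|_{\bar h}<\delta$. Then \eqref{eq:equi} holds for $O$ and $\delta'$.
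\end{proof}

\subsection{Groups of measurable functions}
Let $(X,\nu)$ be either $[0,1]$ with the Lebesgue measure, or $\NN=\{1,2,\ldots\}$ with $\nu(\{j\})=2^{-j}$. The group $L_0(X;G)$ of measurable functions from $X$ to $G$ is then $L_0(G)$ or $G^{\NN}$, respectively. We give it the metric $\int d(f(x),g(x))\,d\nu(x)$ and identify $L_0(X;G)^n$ with $L_0(X;G^n)$, so that
\[ |w|_{\bar f}=\int|w|_{\bar f(x)}\,d\nu(x). \]
The \emph{step functions}, that is, the measurable functions with finitely many values, are dense.

\begin{lemma}\label{le:generic}
Let $D\subseteq G^n$ be comeager. The generic $\bar f\in L_0(X;G^n)$ takes almost all its values in $D$, and satisfies $\nu(\bar f^{-1}(U))>0$ for every non-empty open $U\subseteq G^n$.
\end{lemma}

\begin{proof}
The first assertion is clear for $X=\NN$, and is \cite[Lemma 5]{KL} for $X=[0,1]$. For each $U$ from a countable basis, the condition $\nu(\bar f^{-1}(U))>0$ is open. It is dense because $X$ has sets of arbitrarily small positive measure.
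\end{proof}

\subsection{Completions and countable structures}
Let $\hG$ be the completion of $(G,d)$. Left and right multiplications by elements of $G$ are uniformly continuous, so they extend continuously to $\hG$. For $\xi,\eta\in\hG$ and $g,h\in G$ we have $d(g\xi,g\eta)=d(\xi,\eta)$ and $d(\xi g,\xi h)=d(g,h)$. For $b\in G$, put
\[ |\xi|=d(\xi,e),\qquad \Delta(b,\xi)=\inf_{x\in G}d(b,\xi x). \]
Note that $\Delta(gb,g\xi h)=\Delta(b,\xi)$. We say that a subgroup $\Gamma\leq G$ is \emph{algebraic} in $G$ if
\[ \sup_{\gamma\in\Gamma}\Delta(\gamma,\xi)\to0\quad\text{as }\xi\to e\text{ in }\hG. \]

A set $S\subseteq G$ is \emph{Roelcke precompact} if for every neighborhood $U$ of $e$ there is a finite $F\subseteq G$ with $S\subseteq UFU$. The group $G$ is \emph{locally Roelcke precompact} if some neighborhood of $e$ is Roelcke precompact. See \cite{BT,Z} for these notions and their model-theoretic meaning.

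A Polish group is \emph{non-archimedean} if its open subgroups form a neighborhood basis at $e$. These are the groups $G=\Aut(M)$ with $M$ a countable structure. For such a group we enumerate $M$ as $a_0,a_1,\ldots$ and use the ultrametric $d(g,h)=2^{-\min\{i\colon g(a_i)\neq h(a_i)\}}$. Then $\hG$ consists of the maps $M\to M$ that are pointwise limits of automorphisms (compare \cite{Ga}). If $\Delta(\gamma,\xi)<2^{-i}$, then $\gamma(a_i)\in\xi(M)$. So an algebraic subgroup $\Gamma$ has the following property, which explains the name:
\begin{itemize}
\item[$(*)$] for every $a\in M$ there is a finite $A\subseteq M$ such that $\Gamma a\subseteq\xi(M)$ for all $\xi\in\hG$ that fix $A$ pointwise.
\end{itemize}

For finite $A\subseteq M$, let $G_A$ be the pointwise stabilizer of $A$. The \emph{algebraic closure} $\acl(A)$ is the union of the finite $G_A$-orbits. We say that $M$ has \emph{orbitwise finite algebraic closures} if $\acl(A)\cap Ga$ is finite for every finite $A$ and every $a\in M$. This is weaker than the assumption made in \cite{KM}.

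\section{Comeager similarity classes in $L_0(G)$}

This section is devoted to the following transfer theorem.

\begin{theorem}\label{th:transfer}
Let $G$ be a Polish group, and let $\bar h$ be an $n$-tuple in some Polish group. Let $X$ be $[0,1]$ or $\NN$, and let $C$ be the set of $n$-tuples in $L_0(X;G)$ that are similar to $\bar h$. Then $C$ is non-meager iff $C$ is comeager iff both of the following conditions hold:
\begin{itemize}
\item[(a)] the generic $\bar y\in G^n$ satisfies $\bar y\preceq\bar h$;
\item[(b)] for every $\eps>0$ there are $\delta>0$ and non-empty open $U_1,\ldots,U_m\subseteq G^n$ such that, for all $\bar y_i\in U_i$ and $w\in F_n$, if $\max_i|w|_{\bar y_i}<\delta$, then $|w|_{\bar h}\leq\eps$.
\end{itemize}
These conditions do not depend on $X$. In particular, $L_0(G)$ has a non-meager $n$-similarity class iff $G^{\NN}$ has one, and then both classes are comeager and their members are similar.
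\end{theorem}

The first corollary is the counterpart, for similarity classes, of the theorems on conjugacy classes in \cite{KL} and \cite[Section 3]{KM}.

\begin{corollary}\label{co:dense}
If a Polish group $G$ has a comeager $n$-similarity class, then so does $L_0(G)$. Conversely, if $L_0(G)$ has a non-meager $n$-similarity class and $G$ has a dense $n$-diagonal conjugacy class, then $G$ has a comeager $n$-similarity class.
\end{corollary}

\begin{proof}
If the class of $\bar h\in G^n$ is comeager, then (a) holds. By the Baire category theorem, for every $\eps$ some $A'_{\bar h}(\eps,\delta)$ has non-empty interior, which is (b) with $m=1$.

For the converse, let $\bar h$ satisfy (a) and (b). The generic $\bar y\in G^n$ satisfies $\bar y\preceq\bar h$ and has a dense conjugacy class. Applying (b) to conjugates $\bar y_i\in U_i$ of $\bar y$, we get $\bar h\preceq\bar y$.
\end{proof}

\begin{corollary}\label{co:prof}
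Suppose that $H(\bar y)$ is profinite for the generic $\bar y\in G^n$. Then $L_0(G)$ has a comeager $n$-similarity class, and $H(\bar f)$ is profinite for $\bar f$ in this class. This applies, in particular, if $G$ is non-archimedean and its generic $n$-tuple generates a precompact group.
\end{corollary}

\begin{proof}
By Theorem \ref{th:transfer}, we may replace $L_0(G)$ by $G^{\NN}$. For the generic $n$-tuple $\bar f$ in $G^{\NN}$, the group $H(\bar f)\leq\prod_jH(\bar f(j))$ is profinite. Hence the finite index subgroups $K\leq F_n$ with $\inf_{w\notin K}|w|_{\bar f}>0$ form a neighborhood basis at $1$ for $|\cdot|_{\bar f}$, and the family of these subgroups determines the class of $\bar f$.

For a fixed $K$, the set of $\bar f$ with $\inf_{w\notin K}|w|_{\bar f}>0$ is $F_\sigma$ and invariant under permutations of $\NN$. These permutations act topologically transitively on $(G^n)^{\NN}$, so the set is meager or comeager by the topological zero-one law \cite[8.46]{K}. As $F_n$ has countably many subgroups of finite index, the family is constant on a comeager set.
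\end{proof}

The dense conjugacy class is needed in Corollary \ref{co:dense}. In $G=\prod_p\ZZ/p\ZZ$, the product over all primes, similar elements have the same support, so all $1$-similarity classes are nowhere dense. Yet $L_0(G)$ has a comeager one by Corollary \ref{co:prof}.

We split Theorem \ref{th:transfer} into two claims, keeping its notation.

\begin{claim}\label{cl:a}
If $C$ is non-meager, then {\rm(a)} holds.
\end{claim}

\begin{claim}\label{cl:b}
If $C$ is non-meager, then {\rm(b)} holds. If {\rm(a)} and {\rm(b)} hold, then $C$ is comeager.
\end{claim}

\subsection{Proof of Claim \ref{cl:a}}
For $\bar y\in G^n$, put
\[ o(\bar y)=\inf_{\delta>0}\ \sup\{|w|_{\bar y}\colon |w|_{\bar h}<\delta\}. \]
This is a Borel function, and $o(\bar y)=0$ iff $\bar y\preceq\bar h$. We have to pass from continuity in measure to continuity at almost every point. The next lemma does this by means of random products, an idea related to the random subproducts of Babai, Luks and Seress \cite{BLS}.

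\begin{lemma}\label{le:random}
Let $\bar y_1,\ldots,\bar y_m\in G^n$, let $(p_1,\ldots,p_m)$ be a probability vector, and let $\eps,\delta>0$. If $\sum_ip_i|w|_{\bar y_i}\leq\eps$ whenever $|w|_{\bar h}<\delta$, then $\sum_ip_i\,o(\bar y_i)\leq3\eps$.
\end{lemma}

\begin{proof}
Write $|w|_i$ for $|w|_{\bar y_i}$. Fix $N$, and choose words $v_i$ with $|v_i|_{\bar h}<\delta/N$ and $|v_i|_i\geq o(\bar y_i)-1/N$. Let $I_1,\ldots,I_N$ be independent random indices with distribution $(p_i)$, and put
\[ W=v_{I_1}\cdots v_{I_N},\qquad P_j=v_{I_1}\cdots v_{I_{j-1}},\qquad Q_j=v_{I_{j+1}}\cdots v_{I_N}. \]
The assumption applies to every value of $W$, $P_j$ and $Q_j$. Since $W=P_jv_{I_j}Q_j$,
\begin{equation}\label{eq:three}
|v_{I_j}|_{I_j}\leq|P_j|_{I_j}+|W|_{I_j}+|Q_j|_{I_j}.
\end{equation}
The index $I_j$ is independent of $P_j$ and $Q_j$, so the first and the last term on the right have expectation at most $\eps$. Let $q_i$ be the proportion of those $j$ for which $I_j=i$. Then
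\[ \frac1N\sum_j|W|_{I_j}=\sum_iq_i|W|_i\leq\eps+\sum_i|q_i-p_i|. \]
As $q_i$ has mean $p_i$ and variance at most $1/N$, the expectation of $|q_i-p_i|$ is at most $1/\sqrt N$. Averaging \eqref{eq:three} over $j$ and taking expectations gives
\[ \sum_ip_i\,o(\bar y_i)-\frac1N\leq3\eps+\frac m{\sqrt N}. \]
Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:a}]
Let $D=\{\bar y\colon o(\bar y)=0\}$. We first show that every equicontinuous $\bar f\in C$ takes almost all its values in $D$. The graph of $o$ is a separable metric space, so there are step functions $\bar g_k$ such that $\bar g_k\to\bar f$ and $o\circ\bar g_k\to o\circ\bar f$ pointwise. Fix $\eps>0$. As $\bar f$ is equicontinuous and $\bar f\preceq\bar h$, there is $\delta$ such that, for all large $k$, $|w|_{\bar h}<\delta$ implies $|w|_{\bar g_k}\leq\eps$. By Lemma \ref{le:random}, $\int o\circ\bar g_k\,d\nu\leq3\eps$ for these $k$. Hence $\int o\circ\bar f\,d\nu\leq3\eps$ for every $\eps$, as required.

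By Lemma \ref{le:equi}, non-meagerly many $\bar f$ therefore take almost all their values in $D$. If $D$ were not comeager, then $D\cap U$ would be meager for some non-empty open $U$. By Lemma \ref{le:generic}, the generic $\bar f$ would then take values in $U\setminus D$ on a set of positive measure, a contradiction.
\end{proof}

\subsection{Proof of Claim \ref{cl:b}}
Suppose that $C$ is non-meager, and fix $\eps$. The closed sets $A'_{\bar h}(\eps,1/k)$, computed in $L_0(X;G)^n$, cover $C$. So for some $\delta$ the interior of $A'_{\bar h}(\eps,\delta)$ contains a step function, which is constant on the pieces of a partition $X_1,\ldots,X_m$. Its values have open neighborhoods $U_1,\ldots,U_m$ such that, for all $\bar y_i\in U_i$, the function $\bar g$ equal to $\bar y_i$ on $X_i$ belongs to $A'_{\bar h}(\eps,\delta)$. Since $|w|_{\bar g}\leq\max_i|w|_{\bar y_i}$, we get (b).

Now assume (a) and (b). By Lemma \ref{le:generic}, the generic $\bar f$ satisfies $\bar f(x)\preceq\bar h$ almost everywhere, and $\nu(\bar f^{-1}(U))>0$ for all non-empty open $U$. Fix such an $\bar f$. If $|w_k|_{\bar h}\to0$, then $|w_k|_{\bar f}\to0$ by dominated convergence, so $\bar f\preceq\bar h$. Given $\eps$, take $\delta$ and $U_i$ from (b), and put $p=\min_i\nu(\bar f^{-1}(U_i))$. If $|w|_{\bar f}<p\delta$, then each $U_i$ contains a value $\bar y_i$ of $\bar f$ with $|w|_{\bar y_i}<\delta$, and so $|w|_{\bar h}\leq\eps$. Thus $\bar h\preceq\bar f$, and $\bar f\in C$. \qed

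\section{Groups generated by tuples with non-meager classes}

We will show that an equicontinuous tuple that is not free discrete gives rise to algebraic subgroups. The plan comes from \cite[Lemmas 4.1 and 4.2]{KM}: find a small word with a prescribed ending, and then perturb the tuple, one letter at a time, so that this word is no longer small. A related letter-by-letter argument was used by Ab\'ert \cite{Ab} to rule out group laws. Here the perturbations are supplied by elements of $\hG$, so that no assumption on $G$ is needed.

The first lemma is essentially \cite[Lemma 4.1]{KM}.

\begin{lemma}\label{le:words}
Suppose that $\bar f\in G^n$ is not free discrete. For every $\delta>0$ and every non-empty reduced word $u$, there is a reduced word $w$ that ends with $u$ and satisfies $|w|_{\bar f}<\delta$.
\end{lemma}

\begin{proof}
There are non-empty reduced words $y$ with $|y|_{\bar f}$ arbitrarily small. If $n=1$ and $u=s_1^m$, take $|y|_{\bar f}<\delta/|m|$ and let $w$ be one of $y^{\pm m}$.

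If $n\geq2$, there are at least three letters $p$ such that $pu$ is reduced. Choose $y$ so small that $|u^{-1}p^{-1}ypu|_{\bar f}<\delta$ for all of them. For at least one such $p$, the word $y$ neither begins with $p$ nor ends with $p^{-1}$. Then $w=u^{-1}p^{-1}ypu$ is reduced.
\end{proof}

A \emph{box} is a product $O=O_1\times\cdots\times O_n$ of non-empty open subsets of $G$. For a letter $z=s_i^{\pm1}$, put $O_z=O_i^{\pm1}$. This is the set of values of $z(\bar g)$ for $\bar g\in O$.

\begin{lemma}\label{le:perturb}
Let $O$ be a box, $z$ a letter, $t\in G$ and $\sigma>0$. Let $(h_k)$ be a sequence in $G$ that converges to $\xi\in\hG$ and satisfies $th_k^{-1}B_\sigma\subseteq O_z$ for all $k$. Suppose that $b\in G$ and $\Delta(b,\xi)>r$. Then for every reduced word $v$ ending with $z$ there is $\bar g\in O$ such that $|v(\bar g)b|>r$.
\end{lemma}

\begin{proof}
We argue by induction on the length of $v$, for all choices of the other data at once. Put $t_k=th_k^{-1}\in O_z$. We have
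\[ |t_kb|=d(b,h_kt^{-1})\to d(b,\xi t^{-1})>r. \]
So if $v=z$, any $\bar g\in O$ with $z(\bar g)=t_k$ works, provided that $k$ is large.

Let $v=v'z$, where $v'$ ends with the letter $z'\neq z^{-1}$. Choose $\eta>0$ with $\Delta(b,\xi)>r+\eta$. Decreasing $\sigma$, we may assume that $d(xb,b)<\eta$ for all $x\in B_\sigma$. Let $O^k\subseteq O$ be the box with $O^k_z=t_kB_\sigma$ whose other factors are those of $O$.

There is $\rho>0$, independent of $k$, such that $O^k_{z'}$ contains a ball $t'_kB_{2\rho}$. Indeed, either $z'=z$ and $O^k_{z'}=t_kB_\sigma$, or $z'$ involves another generator and $O^k_{z'}=O_{z'}$.

Put $\xi_k=t_k\xi t^{-1}=t(h_k^{-1}\xi)t^{-1}$. As $|h_k^{-1}\xi|=d(\xi,h_k)\to0$, we have $\xi_k\to e$. Moreover,
\[ \Delta(t_kb,\xi_k)=\Delta(b,\xi)>r+\eta. \]
Fix $k$ with $|\xi_k|<\rho$, and a sequence $(h'_l)$ in $B_\rho$ converging to $\xi_k$. Then $t'_k(h'_l)^{-1}B_\rho\subseteq O^k_{z'}$ for all $l$. The inductive assumption gives $\bar g\in O^k$ with $|v'(\bar g)t_kb|>r+\eta$. Write $z(\bar g)=t_kx$ with $x\in B_\sigma$. Then
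\[ d(v(\bar g)b,\,v'(\bar g)t_kb)=d(xb,b)<\eta, \]
and so $|v(\bar g)b|>r$.
\end{proof}

\begin{proposition}\label{pr:algebraic}
Let $G$ be a Polish group, and suppose that $\bar f\in G^n$ is equicontinuous and not free discrete.
\begin{enumerate}
\item The group $\gen{f_1,\ldots,f_{n-1}}$ is algebraic in $G$.
\item If $G$ is non-archimedean, then $\gen{\bar f}$ is algebraic in $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eps>0$, and take $\delta$ and a box $O\ni\bar f$ satisfying \eqref{eq:equi}.

(1) Choose $\rho$ with $f_nB_{2\rho}\subseteq O_n$, and let $|\xi|<\rho$. Let $u$ be a reduced word in $s_1,\ldots,s_{n-1}$ and their inverses, and put $b=u(\bar f)$. We show that $\Delta(b,\xi)\leq2\eps$.

Suppose not. Shrinking only $O_1,\ldots,O_{n-1}$, we get a box $O'\subseteq O$ on which $d(u(\bar g),b)<\eps$. Lemma \ref{le:words}, applied to $s_nu$, gives a reduced word $w=vu$ such that $v$ ends with $s_n$ and $|w|_{\bar f}<\delta$. Apply Lemma \ref{le:perturb} to $O'$, with $z=s_n$, $t=f_n$, $\sigma=\rho$, and a sequence in $B_\rho$ converging to $\xi$. We obtain $\bar g\in O'$ with $|v(\bar g)b|>2\eps$. Then $|w|_{\bar g}>\eps$, contrary to \eqref{eq:equi}.

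(2) Now $d$ is an ultrametric, so the balls $B_\rho$ are subgroups. Choose $\rho\leq\eps$ with $z(\bar f)B_\rho\subseteq O_z$ for all letters $z$, and let $|\xi|<\rho$. We show that $\Delta(u(\bar f),\xi)\leq\eps$ for all $u\in F_n$.

Suppose not, and let $u=z_m\cdots z_1$ be a shortest counterexample. It is reduced, and $m\geq1$ since $\Delta(e,\xi)\leq|\xi|$. Put $b_0=e$ and $b_j=z_j(\bar f)b_{j-1}$, and fix $r$ with $\eps<r<\Delta(b_m,\xi)$. Consider the open subgroup
\[ V=\{x\in B_\rho\colon d(xb_j,b_j)<r\text{ for all }j<m\}. \]

We first replace $\xi$ by a limit of elements of $V$. By the minimality of $u$, for $j<m$ there is $x_j\in G$ with $d(\xi x_j,b_j)<r$. Choose $c_k\in B_\rho$ converging to $\xi$ such that $d(c_kx_j,b_j)<r$ for all $k$ and all $j<m$. Put $h_k=c_kc_1^{-1}$. For $j<m$,
\[ d(h_kb_j,b_j)\leq\max\{d(b_j,c_1x_j),\,d(c_kx_j,b_j)\}<r, \]
so $h_k\in V$. The sequence $(h_k)$ converges to $\xi'=\xi c_1^{-1}$, and $\Delta(b_m,\xi')=\Delta(b_m,\xi)>r$.

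Next, let
\[ O'=\{\bar g\in O\colon d(z_j(\bar g)b_{j-1},b_j)<r\text{ for }1\leq j\leq m\}. \]
This is a box containing $\bar f$. By the ultrametric inequality, $d(u(\bar g),b_m)<r$ for $\bar g\in O'$. Put $z=z_m$ and $t=z(\bar f)$. We check that $tV\subseteq O'_z$. Let $x\in V$, so that $tx\in O_z$. If $z_j=z$, then
\[ d(txb_{j-1},b_j)=d(xb_{j-1},b_{j-1})<r. \]
If $z_j=z^{-1}$, then $j<m$, and
\[ d(x^{-1}t^{-1}b_{j-1},b_j)=d(x^{-1}b_j,b_j)<r. \]
The remaining conditions defining $O'$ concern other generators. So $tV\subseteq O'_z$, and hence $th_k^{-1}B_\sigma\subseteq O'_z$ for all $k$ as soon as $B_\sigma\subseteq V$.

The word $zu$ is reduced, so Lemma \ref{le:words} gives a reduced word $w=vu$ such that $v$ ends with $z$ and $|w|_{\bar f}<\delta$. By Lemma \ref{le:perturb}, there is $\bar g\in O'$ with $|v(\bar g)b_m|>r$. As $d(w(\bar g),v(\bar g)b_m)<r$, the ultrametric inequality yields $|w|_{\bar g}>r>\eps$, contrary to \eqref{eq:equi}.
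\end{proof}

The next lemma turns algebraicity into compactness. The construction in its first part is the one that represents a point of the Roelcke completion by a pair of points of $\hG$; see \cite{BT}.

\begin{lemma}\label{le:compact}
Let $\Gamma$ be an algebraic subgroup of a Polish group $G$.
\begin{enumerate}
\item Every $S\subseteq\Gamma$ that is Roelcke precompact in $G$ has compact closure.
\item If $G=\Aut(M)$ and $M$ has orbitwise finite algebraic closures, then $\Gamma$ has compact closure.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that $S$ is totally bounded for $d$. The same then holds for $S^{-1}$, so $S$ is totally bounded for the complete metric $d(g,h)+d(g^{-1},h^{-1})$.

Suppose that $\gamma_1,\gamma_2,\ldots\in S$ are at pairwise distances at least $2r>0$. By Roelcke precompactness and a diagonal argument, we may pass to a subsequence for which $\gamma_{k+1}=x_k^{-1}\gamma_ky_k$ with $|x_k|,|y_k|<2^{-k}$. Put $h_k=x_1\cdots x_{k-1}$. Then $h_{k+1}=h_kx_k$ and $h_{k+1}\gamma_{k+1}=h_k\gamma_ky_k$, so there are $\xi,\eta\in\hG$ with $h_k\to\xi$ and $h_k\gamma_k\to\eta$. For every $x\in G$,
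\[ d(\eta,\xi x)=\lim_kd(\gamma_k,x)\geq r, \]
because at most one $\gamma_k$ is at distance less than $r$ from $x$. Therefore
\[ \Delta(\gamma_k,h_k^{-1}\xi)=\Delta(h_k\gamma_k,\xi)\geq r-d(h_k\gamma_k,\eta)\to r. \]
Since $h_k^{-1}\xi\to e$, this contradicts the algebraicity of $\Gamma$.

(2) Fix $a\in M$, and take $A$ as in $(*)$. We show that $\Gamma a\subseteq\acl(A)$. It follows that all orbits of $\Gamma$ are finite, so that its closure is compact.

Let $b\notin\acl(A)$, and let $A=A_0\subseteq A_1\subseteq\cdots$ be finite sets with union $M$. Starting with $b_0=b$, choose $b_k\notin\acl(A_k)$ and $x_k\in G_{A_k}$ with $x_k(b_{k+1})=b_k$. This is possible since $G_{A_k}b_k$ is an infinite subset of $Gb$, while $\acl(A_{k+1})\cap Gb$ is finite. The automorphisms $h_k=x_0\cdots x_{k-1}$ converge to some $\xi\in\hG$ that fixes $A$ pointwise and agrees with $h_k$ on $A_k$. As $h_k(b_k)=b$ and $b_k\notin A_k$, we have $b\notin\xi(A_k)$ for all $k$. Thus $b\notin\xi(M)$, and $b\notin\Gamma a$ by $(*)$.
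\end{proof}

The compact groups that occur are profinite, even if $G$ is connected.

\begin{proposition}\label{pr:profinite}
Let $\bar f$ be an equicontinuous tuple in a Polish group. If $H(\bar f)$ is compact, then it is profinite.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:unif}
\sup_{w\in F_n}d(w(\bar g),w(\bar f))\to0\quad\text{as }\bar g\to\bar f.
\end{equation}
Given $\eps$, take $\delta\leq\eps$ and $O$ as in \eqref{eq:equi}. By compactness, there is a finite $T\subseteq F_n$ such that every $w$ equals $uy$ for some $u\in T$ and some $y$ with $|y|_{\bar f}<\delta$. If $\bar g\in O$ and $d(u(\bar g),u(\bar f))<\eps$ for all $u\in T$, then $d(w(\bar g),w(\bar f))\leq|y|_{\bar g}+\eps+|y|_{\bar f}\leq3\eps$.

By the Peter--Weyl theorem, it suffices to prove that every continuous finite-dimensional unitary representation $\pi$ of $H(\bar f)$ has finite image. This image is a compact Lie group $L$, and $\pi\colon H(\bar f)\to L$ is open and uniformly continuous. Put $\bar x=\pi(\bar f)$. By \eqref{eq:unif}, there is a connected open neighborhood $U$ of $\bar x$ in $L^n$ such that $\|w(\bar y)-w(\bar x)\|\leq1/2$ for all $\bar y\in U$ and all $w$.

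Let $\bar y\in U$, and let $v$ be a unit eigenvector of $w(\bar y)$ with eigenvalue $\lambda$. Applying the estimate to $w^k$, we get $\|\lambda^{-k}w(\bar x)^kv-v\|\leq1/2$ for all $k$. The Ces\`aro averages of $\lambda^{-k}w(\bar x)^kv$ converge to the projection of $v$ onto $\ker(w(\bar x)-\lambda)$, which is therefore non-zero. So all eigenvalues of $w(\bar y)$ are eigenvalues of $w(\bar x)$. Hence the function $\bar y\mapsto\tr w(\bar y)$ takes finitely many values on $U$, and is constant there. Being real-analytic, it is constant on the connected component of $\bar x$ in $L^n$.

Every compact Lie group has a finite subgroup that meets all its connected components (Lee \cite{Lee}; see also \cite[Chapter 6]{HM}). So the component of $\bar x$ contains a tuple $\bar y$ generating a finite group, and $\tr w(\bar x)=\tr w(\bar y)$ for all $w$. Thus the trace takes finitely many values on $\gen{\bar x}$, and hence on its closure $L$. It is then constant on the identity component of $L$. This component is therefore trivial, and $L$ is finite.
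\end{proof}

We now arrive at the two main results of this section. Part (3) of the first contains \cite[Theorem 4.4]{KM}.

\begin{theorem}\label{th:nonarch}
Let $M$ be any countable structure, let $G=\Aut(M)$, and let $C$ be the similarity class of a tuple $\bar f$ in $G$. Then one of the following holds:
\begin{itemize}
\item $C$ is meager;
\item $\bar f$ is free discrete;
\item $\gen{\bar g}$ is algebraic in $G$ for all $\bar g\in C$ outside a meager set.
\end{itemize}
Moreover, if $C$ is non-meager, then:
\begin{enumerate}
\item $H(\bar f)$ is CLI;
\item if $G$ is locally Roelcke precompact, then $H(\bar f)$ is locally compact;
\item if $G$ is Roelcke precompact, or $M$ has orbitwise finite algebraic closures, then $\bar f$ is free discrete or $H(\bar f)$ is profinite.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:Polish}
Let $G$ be any Polish group, let $\bar f=(f_1,\ldots,f_{n+1})$ be a tuple in $G$ with a non-meager similarity class, and let $H=H(f_1,\ldots,f_n)$. Then:
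\begin{enumerate}
\item $H$ is CLI;
\item if $G$ is locally Roelcke precompact, then $H$ is locally compact;
\item if $G$ is Roelcke precompact, then $\bar f$ is free discrete or $H$ is profinite.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{th:nonarch} and \ref{th:Polish}]
The trichotomy follows from Lemma \ref{le:equi} and Proposition \ref{pr:algebraic}(2).

Assertions (1)--(3) depend only on the class of $\bar f$, so by Lemma \ref{le:equi} we may assume that $\bar f$ is equicontinuous. They are clear if $\bar f$ is free discrete, so suppose that it is not. Let $\Gamma=\gen{\bar f}$ in the first theorem and $\Gamma=\gen{f_1,\ldots,f_n}$ in the second. By Proposition \ref{pr:algebraic}, $\Gamma$ is algebraic.

The terms of a $d$-Cauchy sequence in $\Gamma$ form a Roelcke precompact set, so the sequence converges by Lemma \ref{le:compact}(1). Hence $d$ is complete on $\overline\Gamma$, which is (1). If $U$ is an open Roelcke precompact neighborhood of $e$, then $U\cap\Gamma$ has compact closure and is dense in $U\cap\overline\Gamma$, which gives (2). Under the assumptions of (3), $\overline\Gamma$ is compact by Lemma \ref{le:compact}, and so profinite by Proposition \ref{pr:profinite}.
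\end{proof}

For groups with ample generics, nothing is lost by passing to a subtuple. The second part of the next corollary extends \cite[Corollary 4.8]{KM} to groups that need not be non-archimedean. The chain of subgroups in it plays the role of the Hrushovski property; compare \cite[Proposition 6.4]{KR}.

\begin{corollary}\label{co:ample}
Let $G$ be a Polish group that has a comeager $n$-similarity class for every $n$, for instance a group with ample generics. Then $H(\bar f)$ is CLI for every $\bar f$ with a non-meager class. If $G$ is Roelcke precompact, then one of the following holds:
\begin{enumerate}
\item every tuple with a non-meager class is free discrete;
\item $H(\bar f)$ is profinite for every $\bar f$ with a non-meager class, and $G$ has an increasing sequence of profinite subgroups with dense union.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $C_n\subseteq G^n$ be the comeager class. It is the only non-meager one. For $m>n$, the set $C_m$ meets $C_n\times G^{m-n}$, and hence is contained in it. So the first assertion follows from Theorem \ref{th:Polish}(1).

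Let $G$ be Roelcke precompact, and suppose that the tuples in some $C_m$ are not free discrete. The same is then true for all larger $m$. By Theorem \ref{th:Polish}(3), $H(\bar f)$ is profinite for all $n$ and all $\bar f\in C_n$. The generic sequence $(g_i)\in G^{\NN}$ is dense in $G$ and satisfies $(g_1,\ldots,g_n)\in C_n$ for all $n$. The groups $H(g_1,\ldots,g_n)$ form the required sequence.
\end{proof}

For the connected groups $L_0(\Aut(M))$, Theorem \ref{th:transfer} allows us to keep the whole tuple.

\begin{theorem}\label{th:L0}
Let $M$ be any countable structure, and let $G=\Aut(M)$. If a tuple $\bar f$ in $L_0(G)$ has a non-meager similarity class, then $H(\bar f)$ is non-archimedean and CLI. If $M$ has orbitwise finite algebraic closures, then moreover:
\begin{enumerate}
\item for every tuple $\bar f$ in $L_0(G)$, either $\bar f$ is free discrete, or $H(\bar f)$ is profinite, or the class of $\bar f$ is meager;
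\item $L_0(G)$ has a non-meager $n$-similarity class iff the generic $n$-tuple in $G$ generates a precompact group or the generic $n$-tuple in $G^{\NN}$ is free discrete.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $M$ is relational. Then $G^{\NN}=\Aut(M')$, where $M'$ is the disjoint union of countably many copies of $M$, each named by a predicate. Orbits and algebraic closures in $M'$ are computed in each copy separately, so $M'$ has orbitwise finite algebraic closures if $M$ does. By Theorem \ref{th:transfer}, a tuple $\bar f$ with a non-meager class in $L_0(G)$ is similar to the generic tuple in $G^{\NN}$. The first assertion and (1) now follow from Theorem \ref{th:nonarch}.

If such an $\bar f$ is free discrete, then so is the generic $n$-tuple in $G^{\NN}$. If $H(\bar f)$ is profinite, then by condition (a) of Theorem \ref{th:transfer} the generic $\bar y\in G^n$ generates a continuous homomorphic image of $\gen{\bar f}$, which is precompact. The converse implication in (2) follows from Corollary \ref{co:prof} in the precompact case. In the other case it follows from Theorem \ref{th:transfer}, since all free discrete $n$-tuples are similar.
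\end{proof}

It remains to show that the trichotomy of \cite{KM} does not hold verbatim for all structures, and that CLI cannot be replaced by locally compact in Theorem \ref{th:nonarch}(1), Theorem \ref{th:Polish}(1) or Corollary \ref{co:ample}.

\begin{proposition}\label{pr:example}
The group $G=\ZZ^{\NN}\rtimes S_\infty$ has ample generics. For $n\geq2$ and the generic $\bar f\in G^n$, the group $H(\bar f)$ is not locally compact.
\end{proposition}

\begin{proof}
We have $G=\Aut(M)$, where $M=\NN\times\ZZ$ carries the successor relation on each \emph{line} $\{j\}\times\ZZ$. An $n$-tuple in $G$ is an action of $F_n$ on $M$. Call a \emph{block} an action of $F_n$ by automorphisms on a finite union of lines that permutes these lines transitively. There are countably many blocks up to isomorphism. Consider the actions on $M$ in which every line lies in a block and every isomorphism type of blocks occurs infinitely often. They form a $G_\delta$ set, which is a single diagonal conjugacy class. This set is dense: finitely many finite restrictions of elements of $G$ extend to automorphisms of a common finite union of lines, and the action on the other lines can then be chosen freely. So $G$ has ample generics.

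Let $\bar f$ be in this class. The stabilizers in $F_n$ of points of $M$ are the kernels of homomorphisms $K\to\ZZ$, where $K\leq F_n$ has finite index. All these kernels occur, as one sees by inducing the corresponding action of $K$ on a line to $F_n$. Since $K/[K,K]$ is free abelian of finite rank, the groups $[K,K]$ form a neighborhood basis at $1$ for $|\cdot|_{\bar f}$.

Let $n\geq2$, and let $K'\leq K$ have index $2$. The rank of $K'$ exceeds that of $K$, so the map $K'/[K',K']\to K/[K,K]$ has infinite kernel. Thus the open subgroup $[K',K']$ has infinite index in $[K,K]$. It follows that no neighborhood of $e$ in $\gen{\bar f}$ is precompact.
\end{proof}

\begin{remark}
The locally compact groups in Theorem \ref{th:nonarch}(2) need not be compact or discrete. Let $G=\mathbb Q_2\rtimes\ZZ$ be the group of maps $x\mapsto2^kx+b$ of the field of $2$-adic numbers. The pairs $(x\mapsto x+a,\ x\mapsto2x+b)$ with $a\neq0$ form an open subset of $G^2$. They are all conjugate in the affine group of $\mathbb Q_2$, which normalizes $G$, so they are all similar. Each of them generates a dense subgroup of $G$.
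\end{remark}

One question is left open: does Theorem \ref{th:Polish} remain true with $H(\bar f)$ in place of $H$? In particular, does the trichotomy of \cite{KM} hold for all tuples in all Roelcke precompact Polish groups? By Theorem \ref{th:nonarch} and Corollary \ref{co:ample}, a counterexample can neither be non-archimedean nor have comeager similarity classes in all dimensions.

\end{document}
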